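# Three does not imply four for partition ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\alpha=\omega^{\omega^{\omega+\omega}}$ satisfies $\alpha\nrightarrow(\alpha,4)^2$. Schipperus proved that $\alpha\to(\alpha,3)^2$, so this settles the remaining case of a problem of Erdős and Hajnal. We also prove $\omega^{\omega^\gamma}\nrightarrow(\omega^{\omega^\gamma},3)^2$ for uncountably many $\gamma$ that are sums of three indecomposable ordinals, beginning with $\gamma=\omega+2$. Sums of three indecomposables are the open case of Erdős's problem of classifying the countable partition ordinals. The proofs use recursive thin Schreier families and a block Cantor–Bendixson index.

## 1. Introduction

The relation $\alpha\to(\alpha,m)^2$ says that every graph on the ordinal $\alpha$ has an independent set of order type $\alpha$ or a complete subgraph on $m$ vertices. An ordinal satisfying $\alpha\to(\alpha,3)^2$ is a *partition ordinal*. We consider two problems; see [3, 5, 8].

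**Problem A** (Erdős–Hajnal). Does $\alpha\to(\alpha,3)^2$ imply $\alpha\to(\alpha,4)^2$?

**Problem B** (Erdős, with a prize of 1000 dollars). Which countable ordinals are partition ordinals?

An ordinal is *indecomposable* if it is a power of $\omega$, including $1$. Every nonzero countable $\gamma$ has a unique expression
$$\gamma=\delta_1+\dots+\delta_k,\qquad \delta_1\ge\dots\ge\delta_k\ \text{ indecomposable}.$$

### Previous results

Specker [12] proved $\omega^2\to(\omega^2,m)^2$ for all finite $m$. Chang [2] proved $\omega^\omega\to(\omega^\omega,3)^2$, and Milner extended this to all finite $m$ (see [9]). Galvin and Larson [7] showed that every countable partition ordinal above $\omega^2$ has the form $\alpha=\omega^{\omega^\gamma}$.

For such $\alpha$, the following results are due to Schipperus [11], Darby [4] and Larson [10]. They are surveyed in [8].

* If $k\le2$, then $\alpha\to(\alpha,3)^2$ (Schipperus).
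* If $k=2$, then $\alpha\nrightarrow(\alpha,5)^2$ (Larson, improving the value $6$ of Darby and Schipperus).
* If $k=3$, then $\alpha\nrightarrow(\alpha,4)^2$ (Darby, Schipperus).
* If $k\ge4$, then $\alpha\nrightarrow(\alpha,3)^2$ (Schipperus).

Erdős and Hajnal originally asked Problem A with any finite $m$ in place of $4$. These results refute the implication for $m\ge5$ and leave $m=4$ open. In Problem B they leave exactly the case $k=3$.

### New results

Call an indecomposable ordinal $\delta=\omega^\eta$ *split* if $\eta=1$ or if $\eta$ is a sum of two smaller ordinals. Every $\omega^{\beta+1}$ is split. The only indecomposables that are not split are $1$ and the ordinals $\omega^{\omega^\beta}$ with $\beta\ge1$.

**Theorem 1.** *If $k=2$ and $\delta_2$ is split, then $\omega^{\omega^\gamma}\nrightarrow(\omega^{\omega^\gamma},4)^2$.*

Together with Schipperus's positive theorem, this answers Problem A negatively:
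$$\alpha=\omega^{\omega^{\omega+\omega}}\quad\text{satisfies}\quad\alpha\to(\alpha,3)^2\quad\text{and}\quad\alpha\nrightarrow(\alpha,4)^2.$$

**Theorem 2.** *If $k=3$ and $\delta_1$ is split, then $\omega^{\omega^\gamma}\nrightarrow(\omega^{\omega^\gamma},3)^2$.*

In particular, for $0<\gamma<\omega^\omega$ with $\gamma\ne3$, the ordinal $\omega^{\omega^\gamma}$ is a partition ordinal if and only if $k\le2$.

We do not solve Problem B completely. The cases that remain are $\gamma=3$, and those with $k=3$ and $\delta_1=\omega^{\omega^\beta}$ for some $\beta\ge1$.

### Method

Farmaki and Negrepontis [6] work with recursively defined thin Schreier families. They use a Cantor–Bendixson index to decide when a family must contain block sequences of a prescribed kind. We apply this idea to subsets of a Schreier family that have full order type.

Our graphs are defined by interlacing patterns, as in the work of Specker, Darby, Schipperus and Larson. In the patterns of the last three authors, the $k$ summands of $\gamma$ provide $k$ classes of blocks. Darby [4] also used the internal structure of a summand $\omega^{\beta+1}$, obtaining negative relations for large finite $m$.

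Our index computation (Proposition 4) shows that a split summand provides finer *levels* within its class, among which both equalities and strict inequalities can be prescribed. Sections 5 and 6 use these levels to exclude cliques. The proofs of Theorems 1 and 2 are self-contained.

## 2. Schreier families with levels

Fix $\gamma=\delta_1+\dots+\delta_k$. Put
$$\gamma_0=0,\qquad \gamma_j=\delta_1+\dots+\delta_j,\qquad \theta_j=\omega^{\gamma_j},\qquad \theta=\theta_k.$$
For $1\le j\le k$ we have $\theta_j=\theta_{j-1}\cdot\omega^{\delta_j}$, and the ordinals below $\omega^{\delta_j}$ are closed under multiplication. Hence
$$\mu<\theta_j,\ \nu<\omega^{\delta_j}\quad\Longrightarrow\quad\mu\cdot\nu<\theta_j. \tag{1}$$
We also have
$$\mu<\theta_{j-1}\quad\Longrightarrow\quad\mu\cdot\omega^{\delta_j}\le\theta_{j-1}. \tag{2}$$
For $j=1$ this holds because $\mu=0$. For $j\ge2$ it follows from (1) for $j-1$, continuity, and $\delta_j\le\delta_{j-1}$.

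Fix factorizations $\delta_j=\varepsilon_j\cdot\zeta_j$ as follows.

* If $\delta_j=\omega$, take $\varepsilon_j=1$ and $\zeta_j=\omega$.
* If $\delta_j=\omega^{\eta'+\eta''}$ with $\eta',\eta''<\eta'+\eta''$, take $\varepsilon_j=\omega^{\eta'}$ and $\zeta_j=\omega^{\eta''}$.
* If $\delta_j$ is not split, take $\varepsilon_j=\delta_j$ and $\zeta_j=1$.

Thus $\varepsilon_j<\delta_j$ whenever $\delta_j$ is split. In all three cases,
$$M^{\zeta_j}<\omega^{\delta_j}\qquad(2\le M<\omega). \tag{3}$$

### The Schreier family

For each $0<\xi\le\theta$ choose ordinals $\xi[n]<\xi$, for $n=1,2,\dots$. If $\xi$ is a successor, every $\xi[n]$ is its predecessor. If $\xi$ is a limit, the sequence increases strictly to $\xi$.

We define *nodes*, which are finite sets of positive integers, together with their *ranks* $\rho$. The empty set is a node of rank $\theta$. If $t$ is a node with $\rho(t)>0$ and $n$ exceeds every element of $t$, then $t\cup\{n\}$ is a node of rank $\rho(t)[n]$. A node $s$ *extends* $t$ if $t$ is an initial segment of $s$.

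Let $\mathcal A$ be the set of nodes of rank $0$, ordered lexicographically. It is a thin family satisfying the recursion of [6, Proposition 1.2(i)]. By induction on $\rho(t)$, the members of $\mathcal A$ extending $t$ have order type $\omega^{\rho(t)}$. So $\mathcal A$ has order type $\omega^\theta=\omega^{\omega^\gamma}$.

### Levels and cells

A *level* is a pair $(j,i)$ with $1\le j\le k$ and $i<\zeta_j$. Its *class* is $j$. Levels are ordered lexicographically.

For $\xi'<\xi<\theta$, let $e<\gamma$ be the largest exponent at which the Cantor normal forms of $\xi$ and $\xi'$ differ. Let $\Delta(\xi,\xi')$ be the unique level $(j,i)$ such that
$$\gamma_{j-1}+\varepsilon_j\cdot i\le e<\gamma_{j-1}+\varepsilon_j\cdot(i+1).$$
For $\xi>\xi'>\xi''$ we have
$$\Delta(\xi,\xi'')=\max\{\Delta(\xi,\xi'),\Delta(\xi',\xi'')\}.$$

Let $x\in\mathcal A$ and $n\in x\setminus\{\min x\}$, and put $t=x\cap[1,n)$. The *level of $n$ in $x$* is $\Delta(\rho(t),\rho(t\cup\{n\}))$. Give $\min x$ an arbitrary level; it will play no role.

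For nonempty $P\subseteq x$, let $\lambda(P)$ be the largest level of a point of $P$. The ambient set $x$ will always be clear. The *class* of a point is the class of its level, and the class of $P$ is the class of $\lambda(P)$. If $t\subsetneq s$ are nonempty initial segments of $x$, then
$$\lambda(s\setminus t)=\Delta(\rho(t),\rho(s)).$$

For $\sigma\le\gamma$, a *$\sigma$-cell* is the set of nonempty nodes whose ranks lie in a given interval $[\omega^\sigma q,\omega^\sigma(q+1))$. Two nonempty nodes lie in the same $\sigma$-cell exactly when the normal forms of their ranks agree at all exponents $\ge\sigma$. All nonempty nodes lie in one $\gamma$-cell.

## 3. The index computation

A node $s$ is an *$N$-extension* of $t$ if it properly extends $t$ and $\min(s\setminus t)>N$. For a set $S$ of nodes, put
$$S'=\{t\in S:\ \text{for every }N,\ t\text{ has an }N\text{-extension in }S\}.$$
Iterating, with intersections at limits, gives sets $S^{(\beta)}$. The *index* $h(S)$ is the least $\beta$ with $S^{(\beta)}=\emptyset$.

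A *ranking* of $S$ is an ordinal-valued function $g$ on $S$ with the following property: each $t\in S$ has an $N$ such that $g(s)<g(t)$ for all $N$-extensions $s\in S$ of $t$.

We have $h(S)\le\nu$ if and only if $S$ has a ranking with values below $\nu$. Indeed, by induction any ranking is at least $\beta$ on $S^{(\beta)}$. Conversely, the function equal to $\beta$ on $S^{(\beta)}\setminus S^{(\beta+1)}$ is a ranking. Since $\rho$ is a ranking, $h(S)$ always exists.

**Lemma 3.**

(a) *If $S$ lies in a $\sigma$-cell, then $h(S)\le\omega^\sigma$.*

(b) *If $S$ lies in a $(\sigma+\eta)$-cell and $h(S\cap Q)\le\mu$ for every $\sigma$-cell $Q$, then $h(S)\le\mu\cdot\omega^\eta$.*

(c) *If $S=S_1\cup\dots\cup S_r$ and $h(S_l)\le\nu$ for each $l$, then $h(S)\le\nu\cdot2r$.*

*Proof.* (a) The remainder of $\rho(t)$ on division by $\omega^\sigma$ is a ranking.

(b) For $t\in S$ write
$$\rho(t)=\omega^{\sigma+\eta}q_0+\omega^\sigma q(t)+r(t),\qquad q(t)<\omega^\eta,\quad r(t)<\omega^\sigma.$$
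Choose rankings $g_Q:S\cap Q\to\mu$. Then $g(t)=\mu\cdot q(t)+g_Q(t)$, for $t\in S\cap Q$, is a ranking with values below $\mu\cdot\omega^\eta$.

(c) This is a form of the classical estimate for unions of scattered spaces. Assume $\nu>0$, and choose rankings $g_l:S_l\to\nu$. For every node $t$ put
$$f_l(t)=\min_N\ \sup\{g_l(s)+1:\ s\in S_l,\ s=t\text{ or }s\text{ is an }N\text{-extension of }t\}.$$
Then $f_l(t)\le\nu$.

Fix $t$, take $N$ sufficiently large, and let $s$ be an $N$-extension of $t$. Every extension of $s$ is an $N$-extension of $t$, so $f_l(s)\le f_l(t)$ for every $l$. If $t\in S_l$, then $f_l(s)\le g_l(t)<f_l(t)$. Hence the natural (Hessenberg) sum $f_1\oplus\dots\oplus f_r$ is a ranking of $S$.

Choose $\beta$ and $1\le p<\omega$ with $\omega^\beta p\le\nu<\omega^\beta(p+1)$. The values of this ranking are below $\omega^\beta(pr+1)\le\nu\cdot2r$. ∎

### Shapes

A *shape* is a condition on sequences of levels of a fixed finite length. Shapes are defined recursively.

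* The empty shape $\emptyset$ has class $0$ and is satisfied by the empty sequence.
* Let $1\le j\le k$ and $m\ge1$. Let $\tau_0,\dots,\tau_m$ be shapes of class at most $j$. If $\delta_j$ is not split, require their classes to be less than $j$. Then $[\tau_0,\dots,\tau_m]_j$ is a shape of class $j$. It is satisfied by the concatenations
$$w_0,\ \ell,\ w_1,\ \ell,\ \dots,\ \ell,\ w_m,$$
where $\ell$ is a single level of class $j$, each $w_p$ satisfies $\tau_p$, and all entries of every $w_p$ are less than $\ell$.

We write $\langle j\rangle=[\emptyset,\emptyset]_j$ for the shape consisting of one level of class $j$.

Let $S$ be a set of nonempty nodes, let $t_0\in S$, and let $\tau$ be a shape of length $n$. Consider the following game. In round $p=1,\dots,n$, an opponent names an integer $N$, and we must choose an $N$-extension $t_p\in S$ of $t_{p-1}$. We win if we complete all rounds and the sequence $(\lambda(t_p\setminus t_{p-1}))_{p=1}^n$ satisfies $\tau$.

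If we have a winning strategy, then $t_0$ *forces $\tau$ in $S$*. The set $S$ is *$\tau$-free* if none of its nodes forces $\tau$ in $S$. Subsets of $\tau$-free sets are $\tau$-free, and only the empty set is $\emptyset$-free.

**Proposition 4.** *Let $\tau$ be a shape of class at most $j$, where $0\le j\le k$. There is $\mu<\theta_j$ such that every $\tau$-free subset of a $\gamma_j$-cell has index at most $\mu$.*

*Proof.* We use induction on the construction of $\tau$. If the statement holds for $\tau$ and $j-1$, then by Lemma 3(b) and (2) it holds for $\tau$ and $j$, with $\mu=\theta_{j-1}$. So we may assume that $j$ is the class of $\tau$. For the empty shape, take $\mu=0$.

Let $\tau=[\tau_0,\dots,\tau_m]_j$, and put $\sigma_i=\gamma_{j-1}+\varepsilon_j\cdot i$ for $i\le\zeta_j$. There is an ordinal $\nu$ with $\theta_{j-1}\le\nu<\theta_j$ and the following property.

> $(*)$ Let $i<\zeta_j$ and $p\le m$. If $D$ lies in a $\sigma_{i+1}$-cell, and $D\cap Q$ is $\tau_p$-free for every $\sigma_i$-cell $Q$, then $h(D)\le\nu$.

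To see this, suppose first that $\delta_j$ is split. The induction hypothesis gives a common bound $\mu_0<\theta_j$ for all the indices $h(D\cap Q)$. Then $h(D)\le\mu_0\cdot\omega^{\varepsilon_j}<\theta_j$, by Lemma 3(b) and (1). If $\delta_j$ is not split, then $i=0$ and each $\tau_p$ has class less than $j$. We can therefore take $\mu_0<\theta_{j-1}$, and Lemma 3(b) and (2) give $h(D)\le\theta_{j-1}$.

Put $M=2(2m+1)$. We prove by induction on $i\le\zeta_j$ that
$$h(S)\le\nu\cdot M^i\quad\text{for every }\tau\text{-free subset }S\text{ of a }\sigma_i\text{-cell}. \tag{4}$$
This suffices, since $\sigma_{\zeta_j}=\gamma_j$, and $\nu\cdot M^{\zeta_j}<\theta_j$ by (1) and (3).

For $i=0$, apply Lemma 3(a).

Suppose that $i$ is a limit, and that the cell containing $S$ is given by the interval $[\xi,\xi+\omega^{\sigma_i})$. Then $S$ is the union of the sets
$$S_{i'}=\{t\in S:\rho(t)<\xi+\omega^{\sigma_{i'}}\},\qquad i'<i.$$
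Each $S_{i'}$ lies in a $\sigma_{i'}$-cell and is closed under extension within $S$. Hence $S^{(\beta)}\cap S_{i'}=S_{i'}^{(\beta)}$ for all $\beta$. It follows that $h(S)=\sup_{i'<i}h(S_{i'})\le\nu\cdot M^i$.

Finally, assume (4) for $i$, and let $S$ be a $\tau$-free subset of a $\sigma_{i+1}$-cell. Write $Q(t)$ for the $\sigma_i$-cell containing $t$. Define
$$S=U_m\supseteq V_m\supseteq U_{m-1}\supseteq\dots\supseteq U_0\supseteq V_0$$
by
$$V_p=\{t\in U_p:\ t\text{ forces }\tau_p\text{ in }U_p\cap Q(t)\},$$
$$U_{p-1}=\{t\in V_p:\ \text{for every }N,\ t\text{ has an }N\text{-extension in }V_p\setminus Q(t)\}.$$

Any node of $V_0$ would force $\tau$ in $S$. We first play $\tau_0$ inside $U_0$, staying in one $\sigma_i$-cell. We then move to a node of $V_1$ in another $\sigma_i$-cell, play $\tau_1$ inside $U_1$ and that cell, and continue in this way. Every move between cells has level exactly $(j,i)$, and every move within a cell has smaller level.

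Thus $V_0=\emptyset$. So $S$ is the union of the $m+1$ sets $U_p\setminus V_p$ and the $m$ sets $V_p\setminus U_{p-1}$.

The set $U_p\setminus V_p$ meets each $\sigma_i$-cell in a $\tau_p$-free set. By $(*)$, its index is at most $\nu$.

Now let $D=V_p\setminus U_{p-1}$. Each $t\in D$ has an $N$ such that all its $N$-extensions in $D$ lie in $Q(t)$. Rankings of the sets $D\cap Q$ therefore combine into a ranking of $D$. These sets are $\tau$-free, so (4) gives $h(D)\le\nu\cdot M^i$.

Lemma 3(c) now gives $h(S)\le\nu\cdot M^i\cdot2(2m+1)=\nu\cdot M^{i+1}$. ∎

## 4. Graphs without large independent sets

**Lemma 5.** *Let $H\subseteq\mathcal A$ have order type $\omega^\theta$, and let $N<\omega$. Let $T_N$ be the set of nonempty initial segments $t$ of members of $H$ with $\min t>N$. Then $h(T_N')\ge\theta$.*

*Proof.* We use the following observation. Suppose that $\sum_{n<\omega}o_n\ge\omega^\beta$ and that every $o_n<\omega^\beta$. Then for each $\beta'<\beta$, infinitely many $o_n$ are at least $\omega^{\beta'}$. Otherwise some tail would have sum at most $\omega^{\beta'}$, and the whole sum would be less than $\omega^\beta$.

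Let $T$ be the set of all initial segments of members of $H$. Let $o(t)$ be the order type of the set of members of $H$ extending $t$. We claim that if $o(t)\ge\omega^\beta$, then some node of $T^{(\beta)}$ extends $t$.

This is clear for $\beta=0$. For $\beta>0$, choose $s$ of least rank among the nodes extending $t$ with $o(s)\ge\omega^\beta$. Then $s\notin\mathcal A$, and $o(s)=\sum_n o(s\cup\{n\})$ with every summand below $\omega^\beta$. By the observation and induction, for every $\beta'<\beta$ and every $L$, the node $s$ has an $L$-extension in $T^{(\beta')}$. Hence $s\in T^{(\beta)}$, which proves the claim.

Now $\omega^\theta=\sum_n o(\{n\})$, and $o(\{n\})\le\omega^{\theta[n]}<\omega^\theta$. So for every $\beta<\theta$, some $n>N$ has $o(\{n\})\ge\omega^\beta$. Since $T_N$ is closed under extension within $T$, the claim gives $T_N^{(\beta)}\ne\emptyset$. Finally, $1+\beta<\theta$ whenever $\beta<\theta$, so $(T_N')^{(\beta)}=T_N^{(1+\beta)}\neq\emptyset$. ∎

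For sets of integers, $P<Q$ means that every point of $P$ is less than every point of $Q$. We compare points with sets in the same way.

Let $\tau$ and $\tau'$ be shapes of lengths $n$ and $n-1$. Define a graph $G(\tau,\tau')$ on $\mathcal A$ as follows. Sets $x,y$ with $\min x<\min y$ are adjacent if they decompose into nonempty blocks
$$x=X_0\cup\dots\cup X_{n+1},\qquad y=Y_0\cup\dots\cup Y_n$$
such that

* $X_0<Y_0<X_1<Y_1<\dots<X_n<Y_n<X_{n+1}$;
* $(\lambda(X_1),\dots,\lambda(X_n))$ satisfies $\tau$;
* $(\lambda(Y_1),\dots,\lambda(Y_{n-1}))$ satisfies $\tau'$.

There are no other edges. The blocks are uniquely determined by the pair $(x,y)$.

**Proposition 6.** *The graph $G(\tau,\tau')$ has no independent set of order type $\omega^\theta$.*

*Proof.* Let $H\subseteq\mathcal A$ have order type $\omega^\theta$. By Lemma 5 and Proposition 4 with $j=k$, some node $X_0$ forces $\tau$ in $T_0'$. Put $N=\max X_0$. For the same reason, some node $Y_0$ forces $\tau'$ in $T_N'$.

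Play the two winning strategies alternately, always letting the opponent name the largest integer used so far. This produces blocks
$$X_0<Y_0<X_1<\dots<Y_{n-1}<X_n$$
with the required levels.

The two final nodes lie in $T_0'$ and $T_N'$. Hence each has an $L$-extension belonging to $H$, for every $L$. Complete the second node to some $y\in H$ by a block $Y_n>X_n$. Then complete the first to some $x\in H$ by a block $X_{n+1}>Y_n$. The sets $x$ and $y$ are adjacent. ∎

It remains to choose shapes that exclude the relevant cliques. Write $\operatorname{sp}(y)=[\min y,\max y]$. For an edge as above,
$$\operatorname{sp}(y)\subseteq\operatorname{sp}(x),\qquad x\cap\operatorname{sp}(y)=X_1\cup\dots\cup X_n.$$
We always list the vertices of a clique in increasing order of their minima, so their spans decrease.

The remaining arguments use only the order of the points and their levels. Both patterns below are invariant under reversing the order of the points while keeping their levels. The phrase "by symmetry" refers to this reversal.

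## 5. Proof of Theorem 1

Let $k=2$ and let $\delta_2$ be split. Take $n=6$ and
$$\tau=\big[\,[\langle1\rangle,\emptyset]_2,\ \emptyset,\ [\emptyset,\langle1\rangle]_2\,\big]_2,\qquad
\tau'=[\emptyset,\emptyset,\emptyset,\emptyset,\emptyset,\emptyset]_1.$$
Every edge $(x,y)$ of $G(\tau,\tau')$ then has these properties:

* $X_1$, $X_6$ and $Y_1,\dots,Y_5$ have class $1$;
* $X_2,X_3,X_4,X_5$ have class $2$;
* $\lambda(X_2)<\lambda(X_3)=\lambda(X_4)>\lambda(X_5)$.

By Proposition 6, it suffices to show that this graph has no complete subgraph on four vertices.

Call a point *heavy* if it has class $2$. For an edge $(x,y)$, let $E(x,y)$ be the set of heavy points of $x$ in $\operatorname{sp}(y)$, and put
$$I(x,y)=[\min X_1,\max X_6].$$
The set $E(x,y)$ is contained in $X_2\cup\dots\cup X_5$ and meets each of these four blocks. The interval $I(x,y)$ is the smallest one containing $x\cap\operatorname{sp}(y)$. It contains no heavy point of $y$.

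**Lemma 7.** *If $x,y,z$ form a triangle, then $E(x,y)\not\subseteq\operatorname{sp}(z)$.*

*Proof.* Suppose otherwise. Then $E(x,y)=E(x,z)$; call this set $E$. Write $X_i,Y_i$ for the blocks of $(x,y)$, and $X_i',Z_i$ for those of $(x,z)$.

Since $\min E\in X_2\cap X_2'$, we have $Z_1<Y_2$. Since $\max E\in X_5\cap X_5'$, we have $Y_4<Z_5$. The points of $E$ of largest level all lie in $X_3\cup X_4$, and each of $X_3'$ and $X_4'$ contains such a point. Hence $Y_2<Z_3<Y_4$. Altogether,
$$Z_1<Y_2<Z_3<Y_4<Z_5.$$
All five sets lie in $I(x,z)\subseteq I(x,y)$.

Now consider the decomposition of the pair $(y,z)$. At least two consecutive blocks of $y$ lie entirely between $Z_1$ and $Z_5$. Their indices are in $\{1,\dots,6\}$. They have class $1$, because they lie in $I(x,y)$. But among these six blocks only the first and the sixth have class $1$, a contradiction. ∎

Suppose now that $a,b,c,d$ form a clique. Put $E_a=E(a,c)$ and $E_b=E(b,c)$.

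The set $E_b$ is disjoint from $I(a,b)$. It cannot have points on both sides of this interval, since then $\operatorname{sp}(c)$ would contain $E(a,b)$, contrary to Lemma 7. By symmetry, assume that $E_b<I(a,b)$.

Let $A_i,B_i$ be the blocks of $(a,b)$. Since $E_a\subseteq A_2\cup\dots\cup A_5$, we have
$$E_b<A_1<B_1<E_a.$$
Thus $A_1$ and $B_1$ lie in $\operatorname{sp}(c)$, and in particular $A_1\subseteq I(a,c)$. The interval $I(b,c)$ contains $E_b\cup B_1$, so it also contains $A_1$. Therefore
$$J=I(a,c)\cup I(b,c)$$
is an interval. It contains $E_a\cup E_b$ and contains no heavy point of $c$.

Choose $p_a\in E(a,d)$, $p_b\in E(b,d)$ and $p_c\in E(c,d)$. All three points lie in $\operatorname{sp}(d)$. Moreover $p_a\in E_a$, $p_b\in E_b$ and $p_c\notin J$.

* If $p_c<J$, then $E_b\subseteq[p_c,p_a]\subseteq\operatorname{sp}(d)$. This contradicts Lemma 7 for $b,c,d$.
* If $p_c>J$, then $E_a\subseteq[p_b,p_c]\subseteq\operatorname{sp}(d)$. This contradicts Lemma 7 for $a,c,d$.

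This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Let $k=3$ and let $\delta_1$ be split. Define three shapes of class $1$:
$$\pi=\big[\langle1\rangle,\emptyset,[\emptyset,\langle1\rangle]_1\big]_1,\qquad
\pi^*=\big[[\langle1\rangle,\emptyset]_1,\emptyset,\langle1\rangle\big]_1,\qquad
\kappa=[\emptyset,\emptyset,\emptyset,\emptyset]_1.$$
Take $n=14$ and
$$\tau=\big[[\pi,\emptyset]_2,\ \emptyset,\ [\emptyset,\pi^*]_2\big]_3,\qquad
\tau'=[\kappa,\emptyset,\kappa,\emptyset,\kappa]_2.$$
The blocks of an edge $(x,y)$ of $G(\tau,\tau')$ have the following classes.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $X_i$ | 1 | 1 | 1 | 1 | 1 | 2 | 3 | 3 | 2 | 1 | 1 | 1 | 1 | 1 |
| $Y_i$ | 1 | 1 | 1 | 2 | 2 | 1 | 1 | 1 | 2 | 2 | 1 | 1 | 1 | any |

Their levels satisfy
$$\lambda(X_1)<\lambda(X_2)=\lambda(X_3)>\lambda(X_4)>\lambda(X_5), \tag{5}$$
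$$\lambda(X_{10})<\lambda(X_{11})<\lambda(X_{12})=\lambda(X_{13})>\lambda(X_{14}), \tag{6}$$
$$\lambda(Y_6)=\lambda(Y_7)=\lambda(Y_8). \tag{7}$$

By Proposition 6, it suffices to show that this graph has no triangle. Suppose that $a,b,c$ form one. Denote the blocks by
$$A_i,B_i\ \text{ for }(a,b),\qquad A_i',C_i\ \text{ for }(a,c),\qquad B_i',C_i'\ \text{ for }(b,c).$$
We repeatedly use the fact that a point of class $j$ can lie only in a block of class at least $j$.

**Step 1: fixing the orientation.**

Both $A_7'$ and $A_8'$ contain a point of class $3$. These points lie in $\operatorname{sp}(b)$, and hence in $A_7\cup A_8$. Therefore
$$B_6<C_7<B_8. \tag{8}$$

Choose points $u\in B_7'$ and $v\in B_8'$ of class $3$. By the table, both lie in $B_0\cup B_{14}$.

Suppose that $u\in B_0$ and $v\in B_{14}$. Then $A_6\subseteq\operatorname{sp}(c)$. A point of class $2$ in $A_6$ belongs to some $A_i'$ with $i\ge6$, so $C_1<B_6$. Also $B_0<A_1'<C_1$. Thus
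$$u<C_1<B_6<C_7<v.$$
All points of $c$ between $u$ and $v$ belong to the single block $C_7'$, so they cannot be separated by points of $b$. This is a contradiction.

Hence $u$ and $v$ both lie in $B_0$, or both lie in $B_{14}$. By symmetry, assume that both lie in $B_0$. By (8), $\operatorname{sp}(c)$ then contains $A_1,B_1,\dots,A_6,B_6$.

Fix points $p\in B_5$ and $r\in A_6$ of class $2$. Then
$$r\in A_i'\quad\text{for some }i\ge6. \tag{9}$$
Since $p\in\operatorname{sp}(c)$ and $p>v\in B_8'$, the table gives $p\in B_8'\cup B_9'$. Consequently,
$$\text{every point of }c\text{ between }v\text{ and }p\text{ lies in }C_8'. \tag{10}$$

**Step 2: no point of $c$ of class $2$ lies between $p$ and $\min A_6$.**

Suppose that $q$ is such a point, with $q\in C_j$. Then $A_5<q<A_6$. Listing the points of $a\cap\operatorname{sp}(c)$ below $q$ in both decompositions gives
$$A_1\cup\dots\cup A_5=A_1'\cup\dots\cup A_j'.$$
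This set is nonempty and has class $1$, so $1\le j\le5$. Since $C_j$ has class at least $2$, we have $j\in\{4,5\}$.

Apply (5) to both decompositions. The largest level in this set is attained in both $A_2$ and $A_3$, and it is attained only within $A_2'\cup A_3'$. So $A_2'\cup A_3'$ meets both $A_2$ and $A_3$, which gives $C_1<B_2<C_3$. Moreover $v<A_1'<C_1$ and $C_3<A_4'<p$. Thus
$$v<C_1<B_2<C_3<p.$$
By (10), both $C_1$ and $C_3$ lie in the single block $C_8'$. They are separated by points of $b$, a contradiction.

**Step 3: $B_6\subseteq B_{10}'$.**

The block $C_9'$ lies above $p$ and contains a point of class $2$. By Step 2, that point exceeds $\min A_6$. Hence $\min B_{10}'\ge\min B_6$.

Next take a point $q\in C_4$ of class $2$. We have $v<A_1'<q<r$, using (9). Since $q>v\in B_8'$ and $C_8'$ has class $1$, the point $q$ lies above $B_9'$. Thus $B_9'<q<r<B_6$. It follows that
$$\min B_{10}'=\min B_6.$$

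Suppose that $B_6\not\subseteq B_{10}'$. Then $C_{10}'$ lies between two points of $B_6$. Choose $q'\in C_{10}'$ of class $2$, so that $A_6<q'<A_7$, and let $q'\in C_j$.

Since $r<q'$, (9) gives $j\ge6$. No point of $a\cap\operatorname{sp}(c)$ below $q'$ has class $3$, so $j\le6$. But $C_6$ has class $1$, a contradiction.

**Step 4: the final contradiction.**

By (6), Step 3 and (7),
$$\lambda(B_{11}')>\lambda(B_{10}')\ge\lambda(B_6)=\lambda(B_7)=\lambda(B_8).$$
A point of largest level in $B_{11}'$ therefore lies above $B_6$ and outside $B_7\cup B_8$. Hence
$$\max B_{11}'\ge\min B_9.$$

On the other hand, $B_{10}'$ contains $B_6$, and no point of $c$ lies between two of its points. By (8), $B_{10}'<B_8$. Hence
$$\min B_{11}'\le\min B_8.$$
So the interval $[\min B_8,\min B_9]$ lies within the span of $B_{11}'$. It is therefore contained in $\operatorname{sp}(c)$ and contains no point of $c$.

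This interval contains $A_9$. A point of class $2$ in $A_9$ belongs to some $A_i'$ with $i\le9$, so it lies below $C_9$. Since the interval contains no point of $c$, we get $C_9>\min B_9$.

Now $A_{10}'>C_9>\min B_9$. No point of $a$ lies between two points of $B_9$, so $A_{10}'>B_9$. Since $A_{10}'\subseteq\operatorname{sp}(c)$, the whole of $B_9$ lies in $\operatorname{sp}(c)$. It also lies above $B_{10}'$. Therefore
$$B_9\subseteq B_{11}'\cup B_{12}'\cup B_{13}'\cup B_{14}'.$$
The left side has class $2$ and the right side has class $1$. This contradiction proves Theorem 2. ∎
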